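\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,hyperref}

\newcommand{\SF}{\mathcal{SF}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Slowly growing sequences with squarefree sums, and large admissible sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove new lower bounds in two problems of Erd\H{o}s on squarefree numbers. We construct an infinite set $A$ such that $a+a'$ is squarefree for all $a,a'\in A$, and which has $\gg(\log N\log\log N)^2$ elements up to $N$ for every large $N$. This is the square of what was previously obtained for infinite sets. It also improves Konyagin's 2004 bound for finite sets, and it is the largest order of magnitude that the natural random model allows. We further show that the number of squarefree integers in an interval of length $x$ can exceed $6x/\pi^2$ by $\sqrt{x}\exp((\sqrt2-o(1))\sqrt{\log x}/\log\log x)$. The largest excess known before was of order $\sqrt{x}/\log x$.
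\end{abstract}

\maketitle

\section{Introduction}

Several of the problems that Erd\H{o}s collected in \cite{ER81} ask how large a set of integers can be if certain of its translates have to lie in the set
$$\SF=\{1,2,3,5,6,7,10,\dots\}$$
of squarefree numbers. Most of these were recently settled by van Doorn and Tao \cite{vDT}. Wide gaps remain in the two problems that concern the following properties.

\begin{definition}
Let $A$ be a finite or infinite set of natural numbers.
\begin{itemize}
\item $A$ has \emph{squarefree sums} if $A+A\subset\SF$. The sums $a+a$ are included.
\item $A$ is \emph{admissible} if there is no prime $p$ for which $A$ meets every residue class modulo $p^2$.
\end{itemize}
\end{definition}

We improve the lower bound in both problems. We do not improve the upper bounds. In particular, Erd\H{o}s' conjecture that a sequence with squarefree sums cannot grow polynomially remains open.

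\subsection{Squarefree sums}

Erd\H{o}s noted that there are infinite sequences with squarefree sums which grow only exponentially, and asked
\begin{quote}
\emph{Must such a sequence really increase so fast?} \cite[p.\,179]{ER81}
\end{quote}
The finite version of the question asks for the largest size $\mathrm{ES}_N$ of a subset of $[N]$ with squarefree sums; see \cite[Problems 1103, 1109]{EP}. It was introduced by Erd\H{o}s and S\'ark\"ozy \cite{ES}, who proved $\log N\ll\mathrm{ES}_N\ll N^{3/4}\log N$. Following work of G.~N.~S\'ark\"ozy \cite{sarkozy} and Gyarmati \cite{gyarmati}, Konyagin \cite{konyagin} showed that
\begin{equation}\label{kon}
\log^2N\log\log N\ll \mathrm{ES}_N\leq N^{11/15+o(1)}.
\end{equation}
Much less was known for infinite sequences. The construction of van Doorn and Tao has $\gg\log N\log\log N$ elements up to $N$. They suggest in \cite[\S1.3]{vDT} that an infinite sequence should be able to match the lower bound in \eqref{kon}. We show that an infinite sequence can exceed it.

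\begin{theorem}[Slowly growing sequence]\label{main}
There is an infinite sequence $A=\{a_1<a_2<\dots\}$ with squarefree sums such that
$$|A\cap[N]|\gg(\log N\log\log N)^2$$
for all large $N$. Equivalently, $a_j\leq\exp(O(\sqrt j/\log j))$ for $j\geq2$. In particular, $\mathrm{ES}_N\gg(\log N\log\log N)^2$.
\end{theorem}

We conjecture that this is the true order of magnitude, for the following reason.

\begin{remark}[The random model]\label{model}
Replace $1,\dots,N$ by $N$ independent uniformly random elements of $\prod_p\Z/p^2\Z$, and call an element squarefree if none of its coordinates is zero. If $K$ of these elements have squarefree sums, then for each odd $p$ their residues lie in a set containing exactly one class from each non-zero pair $\pm r\pmod{p^2}$. There are $2^{(p^2-1)/2}$ such sets, each of density less than $1/2$. So the expected number of $K$-element subsets with squarefree sums is at most
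$$N^K\prod_{2<p\leq\sqrt K}2^{p^2/2-K}\leq\left(N\,2^{-(\pi(\sqrt K)-1)/2}\right)^K.$$
This tends to zero for $K=\lceil 9(\log N\log\log N)^2\rceil$. Thus, with high probability, the model has no set larger than that of Theorem \ref{main} by more than a constant factor. This is of course only evidence about $\mathrm{ES}_N$ itself.
\end{remark}

The difficulty in reaching this size is that it lies outside the range of sieve methods. If a typical set of about $(\log N\log\log N)^2$ elements has been chosen, then the next element must avoid a positive proportion of the classes modulo $p^2$ for about $\log N$ primes $p$. But $[N]$ is equidistributed modulo only $O(\log N/\log\log N)$ of these prime squares at a time. Instead of sieving, we choose the elements at random and give each remaining candidate a weight that evolves as a martingale. All the moments of the weights that we need can be bounded using only the distribution of the next element modulo \emph{pairs} of prime squares. Moments of order about $\log\log N$ in turn control this distribution, and the argument closes.

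This is an instance of the semi-random method, which goes back to the work of Ajtai, Koml\'os and Szemer\'edi \cite{AKS} on infinite Sidon sequences. Dividing weights by survival probabilities is a device used by Johansson \cite{johansson} and in the covering theorem of \cite{FGKMT}. The use of small codegrees to find large independent sets appears in \cite{CJMS}. No result from these papers is needed. The proof is in Section \ref{sums-sec}.

\subsection{The size of admissible sets}

Let $A(x)$ be the largest size of an admissible subset of $[x]$. For $x\in\N$, this is also the largest number of squarefree integers among $x$ consecutive integers \cite[\S1.5]{vDT}. Erd\H{o}s \cite[p.\,180]{ER81} asked for accurate estimates of $A(x)$, and van Doorn and Tao proved that
$$\frac{\sqrt x}{\log x}\ll A(x)-\frac6{\pi^2}x\ll x^{4/5}$$
for large $x$. Selberg's sieve lowers the exponent $4/5$ to $2/3$; this observation is attributed to Richert in \cite{vaughan} (see also \cite{tolev}).

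The lower bound comes from discarding a random class modulo $p^2$ for each $p\leq\sqrt x$. It amounts to a gain of boundedly many integers per prime. Each prime has at most $x$ classes to choose from, so one might guess that a careful choice gains at most a further power of $\log x$. This guess is false.

\begin{theorem}[Large admissible sets]\label{admis}
As $x\to\infty$,
$$A(x)\geq\frac6{\pi^2}x+\sqrt x\,\exp\left((\sqrt2-o(1))\frac{\sqrt{\log x}}{\log\log x}\right).$$
\end{theorem}

The proof, in Section \ref{admis-sec}, uses an algebraic identity to make the discarded classes overlap far more than random classes would. Making progressions with prescribed differences overlap is the theme of the arithmetic Kakeya problem and of a related problem of Erd\H{o}s and Selfridge; see Green and Ruzsa \cite{GR}. Their embedding of such configurations uses long progressions of primes as differences, and this is unavailable when the differences are squares. An effect of a similar kind, in which many fractions with square denominators cluster together, was found by Baier, Lynch and Zhao \cite{BLZ}.

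\subsection{Notation}

The letters $p,p'$ always denote primes, $\pi(x)$ is the number of primes up to $x$, and $\omega(q)$ is the number of prime factors of $q$. We write $[x]$ for the set of positive integers not exceeding $x$, and $1_S$ for the indicator of a statement $S$. The constants implied by $\ll$, $\gg$ and $O(\cdot)$ are absolute.

\section{Basic estimates}

We use the following consequences of the prime number theorem, valid as $y\to\infty$:
\begin{align}
\sum_{p>y}\frac1{p^2}&\ll\frac1{y\log y},\label{psum}\\
\prod_{p\leq y}p&=e^{(1+o(1))y},\label{primorial}\\
\prod_{p\leq y}\left(1+\frac1{\sqrt p}\right)&=\exp\left((2+o(1))\frac{\sqrt y}{\log y}\right).\label{half}
\end{align}
We also need two standard inequalities from probability. For events $F_1,\dots,F_n$, the Bonferroni inequality and the bound $1+t\leq e^t$ give
\begin{equation}\label{bonf}
\Prob(\text{no }F_l\text{ occurs})\leq\exp\Big(-\sum_l\Prob(F_l)+\sum_{l<l'}\Prob(F_l\cap F_{l'})\Big).
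\end{equation}
For a martingale $Y_0,\dots,Y_T$, and for $m\geq1$ and $u>0$, Doob's inequality states that
\begin{equation}\label{doob}
\Prob\Big(\max_{t\leq T}|Y_t|\geq u\Big)\leq u^{-m}\,\E|Y_T|^m.
\end{equation}

\section{Squarefree sums}\label{sums-sec}

In this section we prove Theorem \ref{main}.

\subsection{The random construction}

Put $B\coloneqq240$. Let $0<\eta<1$ be a sufficiently small absolute constant, and let $i_0$ be sufficiently large in terms of $\eta$. The implied constants in our upper bounds do not depend on $\eta$ or $i_0$. For $i\geq i_0$, set
$$N_i\coloneqq\exp(2^i),\quad z_i\coloneqq\frac{2^i}{10},\quad P_i\coloneqq\eta\,i\,2^i,\quad L_i\coloneqq2^{10i},\quad K_i\coloneqq\left\lfloor\frac{P_i^2}{10B}\right\rfloor.$$
Then $100i<z_i<P_i<L_i<N_i^{1/20}$ and $K_i\leq8^i$. By \eqref{primorial},
$$W_i\coloneqq\prod_{p\leq z_i}p^2=N_i^{1/5+o(1)}.$$
We will select $K_i$ elements from each of the disjoint sets
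$$X_i\coloneqq\{a\in\N: N_i/2<a\leq N_i,\ a\equiv1\ (\mathrm{mod}\ W_i),\ a\in\SF,\ a+1\in\SF\}.$$
The last two conditions can only fail at a prime $z_i<p\leq\sqrt{N_i+1}$, and each such prime excludes $O(N_i/(W_ip^2)+1)$ numbers. Hence $|X_i|=(1+o(1))N_i/(2W_i)$. It follows that if $d$ is coprime to $W_i$ and $C$ is a residue class modulo $d^2$, then
\begin{equation}\label{class}
\frac{|X_i\cap C|}{|X_i|}\leq\frac2{d^2}+N_i^{-3/4}.
\end{equation}
The right-hand side is at most $3/d^2$ when $d\leq N_i^{1/4}$.

Every $a\in\bigcup_iX_i$ carries a weight $w(a)\geq0$, which changes during the construction. For $S\subset\Z$, write
$$w_i(S)\coloneqq\frac1{|X_i|}\sum_{a\in X_i\cap S}w(a).$$
We call $X_i$ \emph{regular} at a given moment if the following hold.
\begin{itemize}
\item[(R1)] $w_i(\Z)\geq1/2$.
\item[(R2)] $w_i(C)\leq60/q^2$ for every class $C$ modulo $q^2$, whenever $q$ is a prime in $(z_i,L_i]$ or a product of two distinct such primes.
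\item[(R3)] $w_i(C)\leq q^{-3/2}$ for every class $C$ modulo $q^2$, whenever $q$ is a prime in $(L_i,N_i^{1/10}]$.
\end{itemize}

We start with $A=\{1\}$ and with all weights equal to $1$, and we carry out stages $j=i_0,i_0+1,\dots$ in turn. Each step of stage $j$ produces a random set $E\subset\Z$. The weight of every $a\in\bigcup_{i\geq j}X_i$ is then updated by the rule
\begin{equation}\label{update}
w(a)\longmapsto w(a)\,\frac{1_{a\notin E}}{\Prob(a\notin E)}.
\end{equation}
Here, and whenever we discuss a single step, probabilities are conditional on all earlier steps. Stage $j$ consists of the following steps.

\smallskip
\emph{Orientation steps.} There is one such step for each odd prime $p\leq P_j$ that was not treated in an earlier stage. Call a pair $\pm r$ of non-zero classes modulo $p^2$ \emph{free} if neither class meets the current set $A$. From each free pair choose one class by an independent toss of a fair coin, and let $E$ be the union of the chosen classes.

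\smallskip
\emph{Selection steps.} Then come $K_j$ selection steps. Before each one we check that $X_j$ is regular. If it is not, the construction \emph{halts}, and all remaining steps of all stages do nothing. Otherwise, call $a\in X_j$ \emph{blocked} if $a\in A$, or if $p^2\mid a+b'$ for some $b'$ already selected in a stage $j'\leq j$ and some prime $p>L_{j'}$. Choose an unblocked $b\in X_j$ with probability proportional to $w(b)$, add it to $A$, and let
$$E\coloneqq\{a: p^2\mid a+b\text{ for some prime }P_j<p\leq L_j\}.$$

\smallskip
Lemma \ref{apriori} below shows that these steps are well defined.

\begin{proposition}[Key estimate]\label{key}
The probability that the construction halts during stage $i$ is $O(i^{-2}\log i)$.
\end{proposition}

We first deduce the theorem from this estimate.

\begin{proof}[Proof of Theorem \ref{main}]
Since $i_0$ is large, Proposition \ref{key} shows that with positive probability the construction never halts. In that event, for $N_i\leq N<N_{i+1}$ we have
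$$|A\cap[N]|\geq K_i\gg\eta^2(\log N\log\log N)^2.$$
Taking $N=a_j$ gives $\log a_j\ll\sqrt j/\log j$, since $\eta$ is an absolute constant.

It remains to check that $A$ has squarefree sums. This is true for $A=\{1\}$. Suppose it holds just before an element $a$ is selected, so that $a$ is unblocked and $w(a)>0$. All our elements are squarefree and congruent to $1$ modulo $4$. Hence $2a$ is squarefree, and no sum is divisible by $4$.

Suppose that $p^2\mid a+b$ for an odd prime $p$ and some $b\in A$. For this $p$, take the earliest such $b$. Since $a+1\in\SF$ we have $b\neq1$, so $b$ was selected in some stage $j$. If $p>L_j$, then $a$ would be blocked. If $P_j<p\leq L_j$, then $w(a)$ would have become zero when $b$ was selected. So $p\leq P_j$, and the orientation step for $p$ took place before $b$ was selected.

At that step the pair $\pm a\pmod{p^2}$ was free. Indeed, an element of $A$ in the class $-a$ would contradict the choice of $b$, and an element in the class $a$ would have a non-squarefree sum with $b$. That step therefore set the weight of either $a$ or $b$ to zero. This is impossible, as both were selected later.
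\end{proof}

\subsection{Deterministic bounds}

For $i_0\leq j\leq i$, define
$$\delta_{ij}\coloneqq B\sum_{p>\max(P_j,z_i)}\frac1{p^2}.$$
By \eqref{psum} we have $\delta_{ij}\ll1/(i\max(P_j,z_i))$. In particular $\delta_{ij}\leq1/2$, and
\begin{equation}\label{drift}
\pi(P_i)+\sum_{j\leq i}K_j\delta_{ij}\ll\frac{P_i}i+\sum_{j\leq i}\frac{P_j}i\ll\eta\log N_i.
\end{equation}
Since $P_j/z_i\leq10\,i\,2^{j-i}$, we also have
\begin{equation}\label{var}
V_i\coloneqq\sum_{j\leq i}K_j\delta_{ij}^2\ll\frac1{i^2}\sum_{j\leq i}\min\left(1,\frac{P_j^2}{z_i^2}\right)\ll\frac{\log i}{i^2}.
\end{equation}
The sum in \eqref{drift} governs how many candidates are lost, and it is large. The sum in \eqref{var} governs the fluctuations, and the proof rests on its being small.

If $a\in X_i$ and $b$ is a selected element, then $a+b\equiv1+b\pmod{W_i}$, and $1+b$ is squarefree. Thus
\begin{equation}\label{small}
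p^2\nmid a+b\quad\text{for all }p\leq z_i.
\end{equation}

\begin{lemma}\label{apriori}
Every step is well defined, and the following hold.
\begin{itemize}
\item[(i)] At all times, $w(a)\leq N_i^{1/100}$ for every $i$ and every $a\in X_i$.
\item[(ii)] At each selection step that is carried out in stage $i$, the chosen element satisfies $\Prob(b\in C)\leq B/q^2$ for all $q$ and $C$ as in \textup{(R2)}.
\end{itemize}
\end{lemma}

\begin{proof}
We use induction on the steps. Let $a\in X_i$. Its weight changes only in the stages $j\leq i$. These contain at most $\pi(P_i)$ orientation steps, in each of which $\Prob(a\notin E)\geq1/2$. At a selection step of stage $j$ for which (ii) holds, \eqref{small} and the union bound give
\begin{equation}\label{degree}
\Prob(a\in E)\leq\delta_{ij}\leq1/2.
\end{equation}
So \eqref{update} makes sense, and it multiplies $w(a)$ by at most $e^{2\delta_{ij}}$. By \eqref{drift}, as long as (ii) has held at every selection step so far, we have $w(a)\leq N_i^{O(\eta)}$. This gives (i) if $\eta$ is small.

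Now consider a selection step of stage $i$ at which $X_i$ is regular. By induction, (i) holds before this step. An element $b'$ selected in stage $j\leq i$ blocks at most itself and the classes $-b'\pmod{p^2}$ with $\max(L_j,z_i)<p\leq\sqrt{2N_i}$; here we used \eqref{small}. By (R2), (R3), (i) and \eqref{class}, the $w_i$-mass that it blocks is
$$\ll\sum_{p>L_j}p^{-3/2}+N_i^{1/100}\Bigg(\frac1{|X_i|}+\sum_{N_i^{1/10}<p\leq\sqrt{2N_i}}\Big(\frac1{p^2}+N_i^{-3/4}\Big)\Bigg)\ll2^{-5j}+N_i^{-9/100}.$$
The total blocked mass is therefore
$$\ll\sum_{i_0\leq j\leq i}8^j\left(2^{-5j}+N_i^{-9/100}\right)\ll4^{-i_0}.$$
For large $i_0$ this is at most $1/4$. By (R1), the unblocked elements have mass at least $1/4$. So $b$ can be chosen, and (ii) follows from (R2) since $B=4\cdot60$.
\end{proof}

\subsection{Moments of the weights}

Fix $i\geq i_0$. In this subsection, $w$ denotes the weights at the end of stage $i$, whether or not the construction has halted. For primes $z_i<p\leq L_i$, put
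$$\kappa_p\coloneqq2^{1_{p\leq P_i}}\exp\Bigg(\frac B{p^2}\sum_{j\leq i:\ P_j<p}K_j\Bigg).$$
Since $P_{j+1}\geq2P_j$, the sum over $j$ is at most $\frac43p^2/(10B)$. Together with \eqref{drift}, and taking $\eta$ small, this gives
\begin{equation}\label{kappa}
1\leq\kappa_p\leq3,\qquad\prod_{z_i<p\leq L_i}\kappa_p\leq N_i^{1/100}.
\end{equation}

The next lemma bounds the correlations between weights. Apart from a factor involving $V_i$, only congruences between the candidates contribute.

\begin{lemma}\label{corr}
Let $n_1,\dots,n_m\in X_i$, not necessarily distinct, and let $\nu_p$ be the number of classes that they occupy modulo $p^2$. Then
$$\E\prod_{l=1}^mw(n_l)\leq e^{2m^2V_i}\prod_{z_i<p\leq L_i}\kappa_p^{m-\nu_p}.$$
\end{lemma}

\begin{proof}
In conditional expectation, a step multiplies $\prod_lw(n_l)$ by
$$R\coloneqq\frac{\Prob(n_1,\dots,n_m\notin E)}{\prod_l\Prob(n_l\notin E)}.$$
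For each step we bound $R$ by a deterministic quantity which is at least $1$. These bounds therefore also cover the steps after a halt.

Consider the orientation step for $p$. If $p\leq z_i$, then each $n_l$ is congruent to $1$ modulo $p^2$. The pair $\pm1$ is not free, so $R=1$. If $p>z_i$, suppose that $u$ of the $n_l$ lie in classes belonging to free pairs, and that they occupy $v$ such classes. The denominator of $R$ is $2^{-u}$, and the numerator is either $0$ or $2^{-v}$. Hence
\begin{equation}\label{R-or}
R\leq2^{u-v}\leq2^{m-\nu_p}.
\end{equation}

Next consider a selection step of stage $j\leq i$, and write $\delta=\delta_{ij}$. In this paragraph $p$ runs over the primes in $(\max(P_j,z_i),L_j]$. For each such $p$, and each of the $\nu_p$ classes $r\pmod{p^2}$ occupied by the $n_l$, consider the event $b\equiv-r\pmod{p^2}$. By \eqref{small}, all the $n_l$ avoid $E$ exactly when none of these events occurs. Let $\Sigma$ be the sum of their probabilities. Distinct events with the same $p$ are disjoint. By Lemma \ref{apriori}(ii), two events with different primes $p,p'$ occur together with probability at most $B/(pp')^2$. So \eqref{bonf} gives
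$$\Prob(n_1,\dots,n_m\notin E)\leq\exp(-\Sigma+m^2\delta^2).$$
On the other hand, the union bound and Lemma \ref{apriori}(ii) give
$$\sum_l\Prob(n_l\in E)\leq\sum_p\sum_l\Prob\big(b\equiv-n_l\ (\mathrm{mod}\ p^2)\big)\leq\Sigma+\sum_p(m-\nu_p)\frac B{p^2}.$$
Now use \eqref{degree} and the inequality $(1-t)^{-1}\leq e^{t+t^2}$ for $0\leq t\leq1/2$. The two occurrences of $\Sigma$ cancel, and we obtain
\begin{equation}\label{R-sel}
R\leq\exp\Big(2m^2\delta^2+\sum_p(m-\nu_p)\frac B{p^2}\Big).
\end{equation}
Multiplying \eqref{R-or} and \eqref{R-sel} over all steps of the stages $j\leq i$ proves the lemma.
\end{proof}

\begin{lemma}\label{moment}
Let $q$ be $1$ or one of the numbers occurring in \textup{(R2)} or \textup{(R3)}. Let $C$ be a class modulo $q^2$, and let $1\leq m\leq100i$ be an integer. Then
$$\E\,w_i(C)^m\leq e^{2m^2V_i}\,3^{\omega(q)m}\left(\frac{|X_i\cap C|}{|X_i|}+O\Big(\frac m{z_iq^2}\Big)\right)^m.$$
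\end{lemma}

\begin{proof}
Note that $q\leq N_i^{1/10}$ and that $q$ is coprime to $W_i$. Given $n_1,\dots,n_{l-1}$, let $S_l(n)$ be the set of primes $p\in(z_i,L_i]$ with $p\nmid q$ for which $n$ is congruent modulo $p^2$ to one of $n_1,\dots,n_{l-1}$. The exponent $m-\nu_p$ counts the indices $l$ at which $n_l$ repeats an earlier class. Hence \eqref{kappa} gives
$$\prod_{z_i<p\leq L_i}\kappa_p^{m-\nu_p}\leq3^{\omega(q)m}\prod_{l=1}^m\ \prod_{p\in S_l(n_l)}\kappa_p.$$
We expand $w_i(C)^m$, apply Lemma \ref{corr}, and sum over $n_m,n_{m-1},\dots,n_1$ in that order. It then suffices to show, uniformly in $n_1,\dots,n_{l-1}$, that
\begin{equation}\label{one}
\frac1{|X_i|}\sum_{n\in X_i\cap C}\ \prod_{p\in S_l(n)}\kappa_p\leq\frac{|X_i\cap C|}{|X_i|}+O\Big(\frac m{z_iq^2}\Big).
\end{equation}

Write the product as $\sum_{S\subset S_l(n)}\prod_{p\in S}(\kappa_p-1)$. The empty set gives the main term. Let $S$ be a non-empty set of primes in $(z_i,L_i]$ that do not divide $q$, let $d$ be their product, and let $\rho(S)$ be the proportion of $n\in X_i$ for which $n\in C$ and $S\subset S_l(n)$. These $n$ lie in at most $m^{|S|}$ classes modulo $(qd)^2$. If $d\leq N_i^{1/10}$, then \eqref{class} gives
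$$\rho(S)\leq\frac3{q^2}\prod_{p\in S}\frac m{p^2}.$$
If $d>N_i^{1/10}$, then because $L_i<N_i^{1/20}$, some subset $S'\subset S$ has product $d'\in[N_i^{1/20},N_i^{1/10}]$. Applying the last bound to $S'$, and using $m<z_i$, we get
$$\rho(S)\leq\rho(S')\leq\frac3{q^2d'}\leq\frac{3N_i^{-1/20}}{q^2}.$$
By \eqref{kappa}, the non-empty sets $S$ therefore contribute at most
$$\frac3{q^2}\Bigg(\prod_{p>z_i}\Big(1+\frac{2m}{p^2}\Big)-1+N_i^{-1/20}\prod_{z_i<p\leq L_i}\kappa_p\Bigg)\ll\frac m{z_iq^2}.$$
This proves \eqref{one}.
\end{proof}

\subsection{Proof of the key estimate}

We can now prove Proposition \ref{key}. By \eqref{update}, for every set $S$ the successive values of $w_i(S)$ form a martingale. We bound the probability that one of (R1)--(R3) fails for $X_i$ at some moment up to the end of stage $i$.

For (R1), apply Lemma \ref{moment} with $q=1$ and $m=2$. By \eqref{var}, at the end of stage $i$ we have
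$$\E\,w_i(\Z)^2\leq e^{8V_i}\big(1+O(1/z_i)\big)=1+O(i^{-2}\log i).$$
As $\E\,w_i(\Z)=1$, the martingale $w_i(\Z)-1$ has final second moment $O(i^{-2}\log i)$. By \eqref{doob}, (R1) fails with probability $O(i^{-2}\log i)$.

For (R2) and (R3), take $m=100i$. Then $mV_i=o(1)$ by \eqref{var}. Since $\omega(q)\leq2$, Lemma \ref{moment} and \eqref{class} give
$$\E\,\big(q^2w_i(C)\big)^m\leq(27+o(1))^m\leq30^m.$$
By \eqref{doob}, a given class violates (R2) with probability at most $2^{-100i}$. There are at most $L_i^6=2^{60i}$ classes to consider, so (R2) fails with probability at most $2^{-40i}$. In the same way, (R3) fails with probability at most
$$\sum_{p>L_i}p^2\left(\frac{30}{\sqrt p}\right)^m\leq\sum_{p>L_i}p^{2-m/4}\leq\frac1{L_i}.$$
Adding the three bounds proves Proposition \ref{key}, and so completes the proof of Theorem \ref{main}. \qed

\section{Size of admissible sets}\label{admis-sec}

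We turn to Theorem \ref{admis}. The construction rests on the observation that if $\lambda(p'-p)=M$, then
\begin{equation}\label{identity}
\lambda pp'=Mp+\lambda p^2=-Mp'+\lambda p'^2.
\end{equation}
Thus the classes $Mp\pmod{p^2}$ and $-Mp'\pmod{p'^2}$ meet at $\lambda pp'$, whereas two typical classes would first meet at a number of size about $(pp')^2$. The class attached to $p$ does not depend on $\lambda$. So if $M$ has many small divisors, the same class can take part in many such coincidences.

\begin{proposition}[Overlapping classes]\label{overlap}
Fix $0<\eps<1/4$. Let $x$ be large, and put $y\coloneqq(\frac12-\eps)\log x$. There are a number $P$ with $x^{1/3}\leq P\leq\sqrt x/2$, and a class $C_p$ modulo $p^2$ for each prime $p\in(P,2P]$, such that at least
$$\sqrt x\,\exp\left((2+o(1))\frac{\sqrt y}{\log y}\right)$$
elements of $[x]$ lie in two or more of the classes $C_p$.
\end{proposition}

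\begin{proof}[Proof of Theorem \ref{admis}]
Let $\mathcal P$ be the set of primes in $(P,2P]$, and let $T$ be the number of elements of $[x]$ lying in two or more of the $C_p$. Put $\sigma\coloneqq\sum_{p\in\mathcal P}p^{-2}$, so that $\sigma\ll x^{-1/3}$. The classes $C_p$ cover at most $\sigma x+|\mathcal P|-T$ elements of $[x]$.

For the remaining primes we average, as in \cite{vDT}. For each $p\leq\sqrt x$ outside $\mathcal P$, choose a class $C_p$ modulo $p^2$ uniformly and independently. Let $A$ consist of the elements of $[x]$ that lie in no $C_p$ with $p\leq\sqrt x$. For $p>\sqrt x$, the set $A$ contains no multiple of $p^2$, so $A$ is admissible. Moreover,
$$\E|A|\geq\theta\,\big((1-\sigma)x-1-|\mathcal P|+T\big),\qquad\text{where}\quad\theta\coloneqq\prod_{\substack{p\leq\sqrt x\\ p\notin\mathcal P}}\left(1-\frac1{p^2}\right).$$
We have $6/\pi^2\leq\theta\leq1$. Since $\prod_{p\in\mathcal P}(1-p^{-2})\leq e^{-\sigma}\leq1-\sigma+\sigma^2$, we also have $\theta(1-\sigma)\geq6/\pi^2-\sigma^2$. Hence
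$$A(x)\geq\E|A|\geq\frac6{\pi^2}x+\frac6{\pi^2}T-O(\sqrt x).$$
Finally,
$$\frac{2\sqrt y}{\log y}=\big(\sqrt{2-4\eps}+o(1)\big)\frac{\sqrt{\log x}}{\log\log x}.$$
The theorem now follows from Proposition \ref{overlap}, as $\eps$ is arbitrary.
\end{proof}

\begin{proof}[Proof of Proposition \ref{overlap}]
Let $D\coloneqq\prod_{p\leq y}p$, so that $D=x^{1/2-\eps+o(1)}$ by \eqref{primorial}. The sum $\sum_{\lambda\mid D}\lambda^{-1/2}$ is given by \eqref{half}. As $D$ has $x^{o(1)}$ divisors, those exceeding $x^{\eps/4}$ contribute $o(1)$ to it. The others fall into $O(\log x)$ dyadic ranges. So there is a $k$ with $1\leq k\leq x^{\eps/4}$ for which the set
$$\Lambda\coloneqq\{\lambda\mid D: k\leq\lambda<2k\}$$
satisfies
\begin{equation}\label{Lambda}
|\Lambda|\geq\sqrt k\,\exp\left((2+o(1))\frac{\sqrt y}{\log y}\right).
\end{equation}
Set $P\coloneqq\sqrt{x/(8k)}$, and let $\mathcal P$ be the set of primes in $(P,2P]$. For large $x$, the number $P$ lies in the required range, and we have $2k<P$, $|\mathcal P|\gg P/\log x$ and $|\mathcal P|\geq2D$.

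Next we choose $M$. Fix $\lambda\in\Lambda$. Cut $(P,2P]$ into $\lambda$ intervals of equal length, and split each of them into residue classes modulo $D/\lambda$. This divides $\mathcal P$ into $D$ cells. By the Cauchy--Schwarz inequality, the number of pairs $p<p'$ in a common cell is at least
$$\frac12\left(\frac{|\mathcal P|^2}D-|\mathcal P|\right)\geq\frac{|\mathcal P|^2}{4D}.$$
For each such pair, $\lambda(p'-p)$ is a positive multiple of $D$ not exceeding $P$, and there are at most $P/D$ such multiples. Summing over $\lambda$ and using the pigeonhole principle, we find an $M>0$ for which the set
$$\mathcal T\coloneqq\{(\lambda,p,p')\in\Lambda\times\mathcal P\times\mathcal P:\lambda(p'-p)=M\}$$
satisfies
\begin{equation}\label{triples}
|\mathcal T|\geq\frac{|\Lambda|\,|\mathcal P|^2}{4P}\gg\frac{\sqrt x}{\log^2x}\cdot\frac{|\Lambda|}{\sqrt k}.
\end{equation}

Now give each $p\in\mathcal P$ a sign $s_p=\pm1$. For independent uniform signs, a given triple in $\mathcal T$ has $s_p=1$ and $s_{p'}=-1$ with probability $1/4$. So we can fix the signs in such a way that this holds for at least $|\mathcal T|/4$ triples. Let $C_p$ be the class of $s_pMp$ modulo $p^2$.

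For each of these triples, \eqref{identity} shows that $\lambda pp'\in C_p\cap C_{p'}$. Also $\lambda pp'\leq8kP^2=x$. Different triples give different numbers $\lambda pp'$, because $\lambda<P<p<p'$. The proposition follows from \eqref{Lambda} and \eqref{triples}.
\end{proof}

\begin{remark}
The coincidences that \eqref{identity} provides in a given class are indexed by divisors of $M$. By the divisor bound, this construction therefore cannot give an excess larger than $x^{1/2+o(1)}$. We expect that $A(x)-\frac6{\pi^2}x=x^{1/2+o(1)}$, but we cannot prove the upper bound.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AKS} M. Ajtai, J. Koml\'os and E. Szemer\'edi, \emph{A dense infinite Sidon sequence}, European J. Combin. 2 (1981), 1--11.

\bibitem{BLZ} S. Baier, S. B. Lynch and L. Zhao, \emph{A lower bound for the large sieve with square moduli}, Bull. Aust. Math. Soc. 100 (2019), 225--229.

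\bibitem{EP} T. F. Bloom, \emph{Erd\H{o}s problems}, \url{https://www.erdosproblems.com}.

\bibitem{CJMS} M. Campos, M. Jenssen, M. Michelen and J. Sahasrabudhe, \emph{A new lower bound for sphere packing}, arXiv:2312.10026.

\bibitem{vDT} W. van Doorn and T. Tao, \emph{Growth rates of sequences governed by the squarefree properties of their translates}, Acta Arith. 224 (2026), 173--195; arXiv:2512.01087.

\bibitem{ER81} P. Erd\H{o}s, \emph{Some problems and results on additive and multiplicative number theory}, in: Analytic Number Theory (Philadelphia, 1980), Lecture Notes in Math. 899, Springer, 1981, 171--182.

\bibitem{ES} P. Erd\H{o}s and A. S\'ark\"ozy, \emph{On divisibility properties of integers of the form $a+a'$}, Acta Math. Hungar. 50 (1987), 117--122.

\bibitem{FGKMT} K. Ford, B. Green, S. Konyagin, J. Maynard and T. Tao, \emph{Long gaps between primes}, J. Amer. Math. Soc. 31 (2018), 65--105.

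\bibitem{GR} B. Green and I. Z. Ruzsa, \emph{On the arithmetic Kakeya conjecture of Katz and Tao}, Period. Math. Hungar. 78 (2019), 135--151.

\bibitem{gyarmati} K. Gyarmati, \emph{On divisibility properties of integers of the form $ab+1$}, Period. Math. Hungar. 43 (2001), 71--79.

\bibitem{johansson} A. Johansson, \emph{Asymptotic choice number for triangle free graphs}, DIMACS technical report, 1996.

\bibitem{konyagin} S. V. Konyagin, \emph{Problems on the set of squarefree numbers}, Izv. Math. 68 (2004), 493--520.

\bibitem{sarkozy} G. N. S\'ark\"ozy, \emph{On a problem of P. Erd\H{o}s}, Acta Math. Hungar. 60 (1992), 271--282.

\bibitem{tolev} D. I. Tolev, \emph{On the distribution of $r$-tuples of squarefree numbers in short intervals}, Int. J. Number Theory 2 (2006), 225--234.

\bibitem{vaughan} R. C. Vaughan, \emph{Math 597B, Problems 9}, Pennsylvania State University, 2015, \url{https://personal.science.psu.edu/rcv4/597bs15/597bp09.pdf}.

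\end{thebibliography}

\end{document}
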